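\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of real-rootedness for Kazhdan--Lusztig and $Z$-polynomials of thagomizer matroids and graphic matroids of $K_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $P_n(x)$ for the Kazhdan--Lusztig polynomial of the $n$th thagomizer matroid. Zhang showed that $P_n(x)+\lambda x$ has $\lfloor n/2\rfloor$ simple negative zeros when $n\ge2$ and $0\le\lambda\le n/2$. We give a short proof of this theorem, which for $n\ge4$ covers the larger range $|\lambda|\le 2^n/(n+2)$. After a change of variable, $P_n$ is a multiple of the Wronskian of the $n$th Legendre polynomial and a power series with positive coefficients. It therefore alternates in sign at the zeros of the Legendre polynomial, and Gauss quadrature shows that adding $\lambda x$ does not change these signs. We also shorten the proof that the $Z$-polynomial of the same matroid has $n+1$ distinct negative zeros.
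\end{abstract}

\section{Introduction}

This paper gives a short proof of a theorem of Zhang~\cite{Zhang} on the zeros of a polynomial pencil. The pencil passes through the Kazhdan--Lusztig polynomials of the thagomizer matroid and of the graphic matroid of $K_{2,n}$. Our proof rests on one identity and one inequality for Legendre polynomials, and it enlarges the parameter interval from linear to exponential length.

Elias, Proudfoot, and Wakefield~\cite{EPW} attached to every matroid $M$ a polynomial $P_M(x)$, now called its Kazhdan--Lusztig polynomial. Braden, Huh, Matherne, Proudfoot, and Wang~\cite{BHMPW} showed that no coefficient of $P_M(x)$ is negative. The examples of Cheng and Liu~\cite{ChengLiu} show that unimodality, and hence real-rootedness, can fail. Positive results are available for particular families, such as the uniform matroids of corank between $2$ and $15$~\cite{GLXYZ} and the sparse paving matroids~\cite{ZhangSparse}. In the thagomizer case, log-concavity was obtained by Wu and Zhang~\cite{WuZhang} before the zeros were located in~\cite{Zhang}.

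The $n$th thagomizer matroid is the graphic matroid of $T_n=K_{1,1,n}$. We denote its Kazhdan--Lusztig polynomial by $P_n(x)$, and we identify graphs with their matroids. Put $C_k=\frac1{k+1}\binom{2k}{k}$ and $C(z)=\sum_{k\ge0}C_kz^k=(1-\sqrt{1-4z})/(2z)$. Our starting point is Gedeon's formula~\cite[Theorem~1(2)]{Gedeon}
\begin{equation}\label{eq:GF}
\sum_{n\ge0}P_n(x)z^n=C\bigl(z+(x-1)z^2\bigr).
\end{equation}
Since $C(z-z^2)=1/(1-z)$, we have $P_n(0)=1$. Comparing coefficients of $z^n$ gives
\begin{equation}\label{eq:Pn}
P_n(x)=\sum_{m=0}^{\lfloor n/2\rfloor}C_{n-m}\binom{n-m}{m}(x-1)^m.
\end{equation}

Part (a) of the following theorem is \cite[Theorem~1.1]{Zhang}. Part (b) appears to be new.

\begin{theorem}\label{thm:pencil}
Let $\lambda$ be real, and assume that either
\begin{enumerate}
\item[\textup{(a)}] $n\ge2$ and $0\le\lambda\le n/2$, or
\item[\textup{(b)}] $n\ge4$ and $|\lambda|\le2^n/(n+2)$.
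\end{enumerate}
Then $P_n(x)+\lambda x$ has degree $\lfloor n/2\rfloor$, and its zeros are negative and simple.
\end{theorem}

By a result of Gedeon, Proudfoot, and Young~\cite[Theorem~5.8]{GPY}, the member $\lambda=1$ of the pencil is $P_{K_{2,n}}(x)$ whenever $n\ge2$. We thus recover \cite[Theorem~1.2]{Zhang}.

\begin{theorem}\label{thm:families}
If $n\ge2$, then both $P_n(x)$ and $P_{K_{2,n}}(x)$ have degree $\lfloor n/2\rfloor$ and only simple negative zeros.
\end{theorem}

Our last statement, which is \cite[Theorem~1.3]{Zhang}, concerns the $Z$-polynomial $Z_M(x)$ of Proudfoot, Xu, and Young~\cite{PXY}.

\begin{theorem}\label{thm:Z}
If $n\ge2$, then $Z_{T_n}(x)=Z_{K_{2,n}}(x)$ has degree $n+1$, and its zeros are negative and simple.
\end{theorem}

The polynomial \eqref{eq:Pn} also occurs in polytope theory. It is the first of the toric $g$-contribution polynomials $g_{n,j}(x)$, $0\le j\le\lfloor n/2\rfloor$, of Ehrenborg, Hetyei, and Readdy~\cite{EHR}. Xiao~\cite{Xiao} proved that each $g_{n,j}$ is real-rooted by means of a differential recurrence. Alexandersson~\cite{Alexandersson} gave further proofs and showed that all nonnegative combinations of the $g_{n,j}$ with fixed $n$ are real-rooted. These results give real-rootedness for $\lambda=0$. For $n\ge4$ no other member of the pencil is such a combination, because each $g_{n,j}$ with $j\ge1$ vanishes at $0$ and has degree $\lfloor n/2\rfloor$ with positive leading coefficient. To our knowledge, the only earlier proof for the whole pencil is the one in~\cite{Zhang}.

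That proof converts $P_n$ into a palindromic polynomial and determines the signs of its coefficients from a bivariate Catalan series, using Lagrange inversion, von Szily's identity and a telescoping sum. It then evaluates at roots of unity and counts zeros through Chebyshev nodes. We keep the substitution $x=1-y^{-2}$ from~\cite{Zhang}, as well as the general plan of exhibiting sign changes, but we need none of the steps just listed. The new observation is that the derivative of $y^{2n+2}P_n(1-y^{-2})$ is a monomial times the $n$th Legendre polynomial. The classical Lagrange identity of Sturm--Liouville theory then displays the signs. To absorb the term $\lambda x$ we use the positivity of quadrature weights, a device that Fu~\cite[Section~3.2]{Fu} has applied to perturbations of Jacobi polynomials.

For Theorem~\ref{thm:Z} we follow~\cite{Zhang} more closely and use the coefficient pattern found there. We derive it from a first-order recurrence and apply it directly to $Z_{T_n}$, so that neither $\gamma$-polynomials nor a unit-circle theorem is required. Theorems~\ref{thm:pencil} and~\ref{thm:families} are proved in Section~\ref{sec:pencil}, and Theorem~\ref{thm:Z} in Section~\ref{sec:Z}. The two sections are independent.

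\section{The Kazhdan--Lusztig polynomial pencil}\label{sec:pencil}

We use three textbook facts about the Legendre polynomial
\begin{equation}\label{eq:Legendre}
L_n(y)=2^{-n}\sum_{m=0}^{\lfloor n/2\rfloor}(-1)^m\binom{2n-2m}{n-m}\binom{n-m}{m}y^{n-2m};
\end{equation}
see \cite[Chapter~22 and formula~25.4.29]{AS}. First, $L_n$ is annihilated by the operator
\[
\mathcal Lf=\bigl((1-y^2)f'\bigr)'+n(n+1)f.
\]
Second, its $n$ zeros are simple, lie in $(-1,1)$, and are symmetric about $0$. Third, every polynomial $f$ of degree less than $2n$ satisfies the Gauss quadrature formula
\begin{equation}\label{eq:Gauss}
\int_{-1}^1f(y)\,dy=\sum_{\xi:\,L_n(\xi)=0}\frac{2f(\xi)}{(1-\xi^2)L_n'(\xi)^2}.
\end{equation}

\subsection{A Wronskian formula}

\begin{lemma}\label{lem:Wronskian}
For each $n\ge0$ there is an analytic function $u$ on $(-1,1)$ such that, for $0<y<1$,
\begin{equation}\label{eq:Wronskian}
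y^{2n+2}P_n(1-y^{-2})=2^{n+1}(1-y^2)\bigl(u'(y)L_n(y)-u(y)L_n'(y)\bigr)
\end{equation}
and
\begin{equation}\label{eq:uBound}
u(y)>\frac{y^{n+3}}{(n+2)(n+3)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(y)=\sum_k a_ky^k$, where $k$ runs over $n+3,n+5,n+7,\ldots$ and
\[
a_{n+3}=\frac1{(n+2)(n+3)},\qquad
a_{k+2}=\frac{k(k+1)-n(n+1)}{(k+1)(k+2)}\,a_k.
\]
These coefficients are positive and decreasing. Hence the series converges on $(-1,1)$ and satisfies \eqref{eq:uBound}. Since
\[
\mathcal Ly^k=k(k-1)y^{k-2}-\bigl(k(k+1)-n(n+1)\bigr)y^k,
\]
the recurrence says exactly that $\mathcal Lu=y^{n+1}$. The right side of \eqref{eq:Wronskian} therefore has derivative
\[
2^{n+1}\bigl(L_n\,\mathcal Lu-u\,\mathcal LL_n\bigr)=2^{n+1}y^{n+1}L_n(y).
\]
By \eqref{eq:Pn}, the left side is the polynomial
\[
\sum_{m=0}^{\lfloor n/2\rfloor}(-1)^m\binom{2n-2m}{n-m}\binom{n-m}{m}\frac{y^{2(n-m+1)}}{n-m+1},
\]
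whose derivative is also $2^{n+1}y^{n+1}L_n(y)$, by \eqref{eq:Legendre}. Both sides vanish at $y=0$, so they are equal.
\end{proof}

\subsection{A derivative estimate}

At a zero of $L_n$, only the term $uL_n'$ survives in \eqref{eq:Wronskian}. We already have a lower bound for $u$, and the next lemma gives one for $|L_n'|$.

\begin{lemma}\label{lem:derivative}
If $n\ge4$ and $\xi$ is a positive zero of $L_n$, then $|L_n'(\xi)|\ge\frac{n+3}{2}\,\xi^{n-3}$.
\end{lemma}

\begin{proof}
Take $f(y)=y^{2n-6}(1-y^2)$ in \eqref{eq:Gauss}. All terms of the sum are nonnegative. Keeping only those at $\pm\xi$, we get
\[
\frac{4\xi^{2n-6}}{L_n'(\xi)^2}\le\int_{-1}^1y^{2n-6}(1-y^2)\,dy=\frac4{(2n-5)(2n-3)}.
\]
It remains to note that $(2n-5)(2n-3)\ge(n+3)^2/4$. For $n=4$ this reads $15\ge49/4$, and for $n\ge5$ each factor on the left exceeds $(n+3)/2$.
\end{proof}

\subsection{Proofs of the main results}

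\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
For $n=2$ and $n=3$ the pencil is $1+(1+\lambda)x$ and $1+(4+\lambda)x$, respectively, and the assertion is clear. For $n\ge4$ we have $2^{n+1}\ge(n+1)^2>n(n+2)$, so (a) is contained in (b). Assume (b), and put $d=\lfloor n/2\rfloor$.

Let $\xi_1>\cdots>\xi_d$ be the positive zeros of $L_n$. Then $L_n'(\xi_j)$ has sign $(-1)^{j-1}$. Set $x_j=1-\xi_j^{-2}$, so that $0>x_1>\cdots>x_d$. Since $1-\xi_j^2=-\xi_j^2x_j$, formula \eqref{eq:Wronskian} at $y=\xi_j$ becomes
\[
P_n(x_j)=2^{n+1}\xi_j^{-2n}\,u(\xi_j)\,L_n'(\xi_j)\,x_j.
\]
By \eqref{eq:uBound} and Lemma~\ref{lem:derivative},
\[
(-1)^jP_n(x_j)
>2^{n+1}\xi_j^{-2n}\cdot\frac{\xi_j^{n+3}}{(n+2)(n+3)}\cdot\frac{n+3}2\,\xi_j^{n-3}\cdot|x_j|
=\frac{2^n}{n+2}\,|x_j|\ge|\lambda x_j|.
\]
Thus $P_n(x)+\lambda x$ has sign $(-1)^j$ at $x_j$, and it equals $1$ at $x_0=0$. It therefore has a zero in each of the $d$ intervals $(x_j,x_{j-1})$. Its degree is at most $d$ by \eqref{eq:Pn}, so the degree is exactly $d$, there are no other zeros, and these zeros are simple.
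\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
The values $\lambda=0$ and $\lambda=1$ both satisfy condition (a), and $P_{K_{2,n}}(x)=P_n(x)+x$ by \cite[Theorem~5.8]{GPY}.
\end{proof}

\section{The \texorpdfstring{$Z$}{Z}-polynomials}\label{sec:Z}

For $x\le0$ we write $Z_{T_n}(x)$ as a binary form evaluated at two conjugate complex numbers. The two extreme terms of this form outweigh all the others, and this produces the required sign changes.

\subsection{The generating function}

For $n\ge0$, put
\begin{equation}\label{eq:Zn}
Z_n(x)=x(1+x)^n+\sum_{k=0}^n\binom nk(2x)^{n-k}P_k(x).
\end{equation}
Ferroni, Nasr, and Vecchi showed that $Z_{T_n}=Z_n$ for $n\ge1$ and that $Z_{K_{2,n}}=Z_{T_n}$ for $n\ge2$; see \cite[proof of Proposition~5.18, and Proposition~5.20]{FNV}. Since $\deg P_k\le k/2$, the polynomial $Z_n$ is monic of degree $n+1$.

Define polynomials $D_n(a,b)$ by
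\begin{equation}\label{eq:D}
\sum_{n\ge0}D_n(a,b)z^n=\frac{1-\sqrt{(1-4az)(1-4bz)}}{2z\bigl(1-(a+b)z\bigr)},
\end{equation}
where square roots are power series in $z$ with constant term $1$. These are the homogeneous versions of the polynomials $D_n(q)$ of~\cite{Zhang}.

\begin{proposition}\label{prop:ZD}
If $t$ is real and $\alpha=(1-t^2+it)/2$, then $Z_n(-t^2)=D_n(\alpha,\overline\alpha)$.
\end{proposition}

\begin{proof}
Let $A=1-2xz$ and $w=z-(1+x)z^2$. Formulas \eqref{eq:Zn} and \eqref{eq:GF} give
\[
\sum_{n\ge0}Z_n(x)z^n
=\frac{xz}{w}+\sum_{k\ge0}\frac{P_k(x)z^k}{A^{k+1}}
=\frac{xz}{w}+\frac1A\,C\Bigl(\frac w{A^2}\Bigr)
=\frac{1-\sqrt{A^2-4w}}{2w}.
\]
For $x=-t^2$ we have $\alpha+\overline\alpha=1+x$ and $4\alpha\overline\alpha=1+x+x^2$. Hence $w=z(1-(\alpha+\overline\alpha)z)$ and
\[
A^2-4w=1-4(1+x)z+4(1+x+x^2)z^2=(1-4\alpha z)(1-4\overline\alpha z).\qedhere
\]
\end{proof}

\subsection{The coefficients of the forms \texorpdfstring{$D_n$}{Dn}}

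The sign pattern below and the inequality $\rho_k\le2C_k$ behind it are due to Zhang~\cite[Section~3.2]{Zhang}. We give a shorter derivation by induction on $n$.

\begin{lemma}\label{lem:D}
Let $\rho_n=C_0+\cdots+C_n$ and $E_n=\rho_n(a^{n+1}+b^{n+1})-D_n(a,b)$. Then $E_n$ is a form of degree $n+1$ with nonnegative coefficients, and $E_n(1,1)<2\rho_n$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:D} by $1-(a+b)z$, and expand $\sqrt{1-4az}=1-2\sum_{k\ge1}C_{k-1}a^kz^k$ and likewise $\sqrt{1-4bz}$. This gives $D_0=a+b$ and, for $n\ge1$,
\[
D_n=(a+b)D_{n-1}+C_n(a^{n+1}+b^{n+1})-2\sum_{k=1}^nC_{k-1}C_{n-k}\,a^kb^{n+1-k}.
\]
Equivalently, $E_0=0$ and
\[
E_n=(a+b)E_{n-1}+2\sum_{k=1}^nC_{k-1}C_{n-k}\,a^kb^{n+1-k}-\rho_{n-1}(ab^n+a^nb).
\]
In particular, $E_1=0$. For $n\ge2$, the terms $k=1$ and $k=n$ contribute $2C_{n-1}(ab^n+a^nb)$. Nonnegativity thus follows by induction once we know that $\rho_k\le2C_k$ for $k\ge1$. This holds for $k=1$, and for $k\ge2$ we have inductively $\rho_k\le2C_{k-1}+C_k\le2C_k$, because $C_k/C_{k-1}=(4k-2)/(k+1)\ge2$.

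Finally, the right side of \eqref{eq:D} at $a=b=1$ is $2/(1-2z)$. Hence $E_n(1,1)=2\rho_n-2^{n+1}$.
\end{proof}

\subsection{Zeros of the \texorpdfstring{$Z$}{Z}-polynomials}

The last step is the usual dominance argument for self-inversive polynomials (compare~\cite{LL}), carried out on the negative real axis.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
For $t\ge0$, write $\alpha=(1-t^2+it)/2=re^{i\theta}$ with $r>0$ and $0\le\theta<\pi$. We have $\theta=0$ at $t=0$, and $\cot\theta=1/t-t$ for $t>0$. So $\theta$ increases continuously from $0$ towards $\pi$, and there are points $0=t_0<t_1<\cdots<t_n$ with $\theta=j\pi/(n+1)$ at $t=t_j$.

At $t=t_j$, both $\alpha^{n+1}$ and $\overline\alpha^{\,n+1}$ equal $(-1)^jr^{n+1}$. Proposition~\ref{prop:ZD} and Lemma~\ref{lem:D} then give
\[
(-1)^jZ_n(-t_j^2)=2\rho_nr^{n+1}-(-1)^jE_n(\alpha,\overline\alpha)
\ge r^{n+1}\bigl(2\rho_n-E_n(1,1)\bigr)>0.
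\]
Moreover, $Z_n$ is monic of degree $n+1$, so its sign near $-\infty$ is $(-1)^{n+1}$. It thus changes sign $n+1$ times on the negative real axis, which accounts for all of its zeros.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M. Abramowitz and I. A. Stegun (eds.),
\emph{Handbook of Mathematical Functions with Formulas, Graphs, and Mathematical Tables},
Dover, New York, 1972.

\bibitem{Alexandersson}
P. Alexandersson,
Real-rootedness and interlacing for parking functions and Chow polynomials,
arXiv:2609.05131, 2026.

\bibitem{BHMPW}
T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang,
Singular Hodge theory for combinatorial geometries,
\emph{J. Amer. Math. Soc.}, to appear.

\bibitem{ChengLiu}
R. Cheng and S. Liu,
Kazhdan--Lusztig polynomials of matroids need not be unimodal,
arXiv:2607.24186, 2026.

\bibitem{EHR}
R. Ehrenborg, G. Hetyei, and M. Readdy,
The toric $g$-vector of nestohedra,
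arXiv:2511.04815, 2025.

\bibitem{EPW}
B. Elias, N. Proudfoot, and M. Wakefield,
The Kazhdan--Lusztig polynomial of a matroid,
\emph{Adv. Math.} \textbf{299} (2016), 36--70.

\bibitem{FNV}
L. Ferroni, G. D. Nasr, and L. Vecchi,
Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids,
\emph{Int. Math. Res. Not. IMRN} (2023), no.~24, 20883--20942.

\bibitem{Fu}
H. Fu,
Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials,
arXiv:2609.37439, 2026.

\bibitem{GLXYZ}
A. L. L. Gao, L. Lu, M. H. Y. Xie, A. L. B. Yang, and P. B. Zhang,
The Kazhdan--Lusztig polynomials of uniform matroids,
\emph{Adv. in Appl. Math.} \textbf{122} (2021), Paper No.~102117.

\bibitem{Gedeon}
K. R. Gedeon,
Kazhdan--Lusztig polynomials of thagomizer matroids,
\emph{Electron. J. Combin.} \textbf{24} (2017), no.~3, Paper No.~P3.12.

\bibitem{GPY}
K. Gedeon, N. Proudfoot, and B. Young,
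Kazhdan--Lusztig polynomials of matroids: a survey of results and conjectures,
\emph{S\'em. Lothar. Combin.} \textbf{78B} (2017), Art.~80.

\bibitem{LL}
P. Lakatos and L. Losonczi,
Self-inversive polynomials whose zeros are on the unit circle,
\emph{Publ. Math. Debrecen} \textbf{65} (2004), no.~3--4, 409--420.

\bibitem{PXY}
N. Proudfoot, Y. Xu, and B. Young,
The $Z$-polynomial of a matroid,
\emph{Electron. J. Combin.} \textbf{25} (2018), no.~1, Paper No.~P1.26.

\bibitem{WuZhang}
S. Wu and P. B. Zhang,
The log-concavity of Kazhdan--Lusztig polynomials of thagomizer matroids,
\emph{Discrete Math.} \textbf{346} (2023), no.~7, Paper No.~113381.

\bibitem{Xiao}
Q. Xiao,
The real-rootedness of the toric $g$-contribution polynomials,
arXiv:2609.01086, 2026.

\bibitem{Zhang}
P. B. Zhang,
Real-rootedness of Kazhdan--Lusztig and $Z$-polynomials of thagomizer matroids and graphic matroids of $K_{2,n}$,
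arXiv:2608.02303, 2026.

\bibitem{ZhangSparse}
P. B. Zhang,
Real-rootedness of Kazhdan--Lusztig polynomials of sparse paving matroids,
arXiv:2610.07099, 2026.

\end{thebibliography}
\end{document}
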